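# The Mackey–Gleason theorem for weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every completely additive $[0,\infty]$-valued measure on the projections of a von Neumann algebra of type III or II$_1$ extends uniquely to a normal weight. Consequently, on these algebras, a function on the positive cone that is a normal weight on each abelian subalgebra is a normal weight. Every semifinite measure on an algebra without type I$_2$ summand extends to a weight. We determine exactly the algebras for which such statements hold. We also show that Haagerup's problem on subadditive weights has a positive answer precisely for finite algebras.

## 1. Introduction

Let $M$ be a von Neumann algebra with projection lattice $P(M)$. A *weight* is an additive, positively homogeneous map $M_+\to[0,\infty]$. It is *normal* if it preserves suprema of bounded increasing nets.

A *measure* is a map $\mu:P(M)\to[0,\infty]$ such that $\mu(0)=0$ and $\mu(\sum p_i)=\sum\mu(p_i)$ for every orthogonal family. It is *semifinite* if some increasing net of projections of finite measure has supremum $1$. We ask which measures come from weights, and which come from normal weights.

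### Previous results

**Normality of weights.** Haagerup [Ha] proved that a weight is normal if and only if it preserves arbitrary convergent sums of positive elements, if and only if it is σ-weakly lower semicontinuous. He posed three problems.

- Problem 2.7 was solved by Choi [Ch].
- Problem 1.10 asks whether normal subadditive weights are σ-weakly lower semicontinuous. Bikchentaev [Bi] proved this for abelian and for finite-dimensional algebras. Choi and Jo [CJ] disproved it for $B(\ell^2)$.
- Problem 1.11 was solved by Blecher and Choi [BC] (see also [BL]): a weight that is normal on all abelian von Neumann subalgebras is normal. They also proved that a weight is normal if it is completely additive on projections and norm lower semicontinuous.

The Blecher–Choi theorems assume additivity on non-commuting elements.

**Finite measures.** Deriving that additivity is the Mackey–Gleason problem. The theorem of Gleason, Christensen and Yeadon [Gl, Chr, Ye] (see also [BW]) gives:

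> **(G)** If $M$ has no type I$_2$ summand, every measure with $\mu(1)<\infty$ extends to a normal positive functional.

**Infinite measures.** Lugovaya and Sherstnev treated semifinite measures on $B(H)$ and studied the problem of extending them to weights [LS1, LS2]. Matvejchuk [Ma] treated the extension problem in the semifinite setting. I attribute the case of semifinite measures on semifinite algebras to these authors and claim no novelty for it. For finitely additive measures, extension can fail [LS3]. To my knowledge the problem has remained open for type III algebras, and hence in general.

### New results

No separability or σ-finiteness is assumed.

**Theorem A.** *Let $M$ be of type III, of type II$_1$, or a direct sum of the two. Every measure on $P(M)$ extends to a unique normal weight. Equivalently, every function $M_+\to[0,\infty]$ whose restriction to each abelian von Neumann subalgebra is a normal weight is itself a normal weight.*

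Theorem A is part of a complete classification. Here I$_\infty$ means properly infinite of type I.

**Theorem B.** *Each of the following four statements holds for $M$ if and only if $M$ has no nonzero direct summand of the listed types.*

| | extends to a weight | extends to a normal weight |
|---|---|---|
| Every semifinite measure | I$_2$ | I$_2$, I$_\infty$, II$_\infty$ |
| Every measure | non-abelian type I | non-abelian type I, II$_\infty$ |

Where a normal extension need not exist, there is an exact criterion. Define the spectral integral
$$\varphi_\mu(a)=\int_0^\infty\mu\big(1_{(t,\infty)}(a)\big)\,dt,\qquad a\in M_+ .$$

**Theorem C.** *Let $\mu$ be a measure that extends to a weight, for instance any measure covered by the first column of Theorem B. The following are equivalent:*

1. *$\mu$ extends to a normal weight;*
2. *$\mu$ is norm lower semicontinuous on $P(M)$;*
3. *$\varphi_\mu$ is order preserving.*

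*These conditions always hold if $M$ is finite.*

The next theorem says exactly when lower semicontinuity can be dropped from the Blecher–Choi criterion.

**Theorem D.** *Every weight on $M$ that is completely additive on projections is normal if and only if $M$ is the direct sum of a type III algebra and finitely many finite factors. Either part may be zero.*

Finally, we settle Problem 1.10 for every algebra. A *subadditive weight* is an order-preserving, subadditive, positively homogeneous map $M_+\to[0,\infty]$.

**Theorem E.** *Every subadditive weight on $M$ that preserves directed suprema is σ-weakly lower semicontinuous if and only if $M$ is finite.*

The main difficulty is that the join of two projections of finite measure can have infinite measure. The functionals supplied by (G) on finite corners therefore do not form a directed system. In Section 3 we show that finitely many operators with ranges of finite measure can be cut down, by a projection strongly close to $1$, so that their ranges lie under one projection of finite measure. In Section 4 we construct the weight as a limit over these cut-downs. Sections 5 and 6 deal with normality.

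## 2. Preliminaries

Let $M$ act on $H$. Write $l(x)$ for the range projection of $x$ and $z(p)$ for the central support of $p$. For $a\in M_+$ put $a_\delta=a1_{[\delta,\infty)}(a)$. We use standard comparison theory [KR], and the fact that a positive functional that is completely additive on projections is normal. We often use the inequality
$$\Big(\sum_{i=1}^n x_i\Big)\Big(\sum_{i=1}^n x_i\Big)^*\le n\sum_{i=1}^n x_ix_i^* .$$

We also need two standard factorizations. If $0\le d\le a$, then $d^{1/2}=a^{1/2}u$ for a contraction $u\in M$. If $c=a+b$ with $a,b\ge0$, there are $u,v\in M$ with
$$a^{1/2}=c^{1/2}u,\quad b^{1/2}=c^{1/2}v,\quad uu^*+vv^*=l(c),\quad c^{1/2}=a^{1/2}u^*+b^{1/2}v^*. \tag{1}$$

We use the theorem of Blecher and Choi in the following form. A short proof is included in the appendix for completeness.

> **(BC)** A weight that is normal on every abelian von Neumann subalgebra is normal.

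Given a measure $\mu$, write $\varphi=\varphi_\mu$ and
$$\mathcal F=\{p\in P(M):\mu(p)<\infty\},\qquad \mathfrak n=\sum_{p\in\mathcal F}pM\quad\text{(finite sums)}.$$
The set $\mathcal F$ is closed under subprojections and finite orthogonal sums, and $\mathfrak n$ is a right ideal.

A *step element* is a finite sum $d=\sum\lambda_jp_j$ with orthogonal projections $p_j$ and distinct $\lambda_j>0$. It satisfies $\varphi(d)=\sum\lambda_j\mu(p_j)$. The value $\varphi(a)$ is the supremum of $\varphi(d)$ over the step elements $d\le a$ that are Borel functions of $a$.

The restriction of $\varphi$ to an abelian von Neumann subalgebra $A$ is a normal weight. Indeed, take a maximal orthogonal family $(p_i)$ in $A\cap\mathcal F$. On $Ap_i$ the measure integrates to a normal functional $\omega_i$. Then $\varphi(a)=\sum\omega_i(ap_i)$ if $l(a)\le\sum p_i$, and $\varphi(a)=\infty$ otherwise.

By spectral approximation, $\varphi$ is the only extension of $\mu$ that is a normal weight on each abelian von Neumann subalgebra. This gives uniqueness in Theorem A and the equivalence of its two formulations.

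## 3. Joins of projections of finite measure

For a projection $r$ and $t\in(1-r)Mr$, let $[t]=l(r+t)$. This is the projection onto the graph $\{\xi+t\xi:\xi\in rH\}$.

The first lemma is an operator version of the three-dimensional finiteness lemma of Lugovaya and Sherstnev. Its plane geometry is that of Piron's lemma; see [CKM].

**Lemma 1.** *Let $q\in\mathcal F$, let $r$ be a projection orthogonal to $q$, and let $t\in qMr$. If $[t]\in\mathcal F$ and $r\precsim q-l(t)$, then $r\in\mathcal F$.*

*Proof.* The kernel of $t$ in $rH$ lies in the graph, so its projection belongs to $\mathcal F$. Removing it, we may assume that $t=v|t|$ with $v^*v=r\ne0$. Choose $u$ with $u^*u=r$ and $uu^*\le q-l(t)$.

For $x,y\in qMr$ we have two rules.

(a) *If $[x]\in\mathcal F$ and $x^*y=0$, then $[x+y]\in\mathcal F$.* Indeed, $(r+x)^*y=0$, so $l(y)\le q$ is orthogonal to $[x]$, and $[x+y]\le[x]+l(y)$.

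(b) *If $[x],[y]\in\mathcal F$ and $x^*y=-r$, then $[(x+y)/2]\in\mathcal F$.* Indeed, $(r+x)^*(r+y)=0$, so $[x]\perp[y]$, and $[(x+y)/2]\le[x]+[y]$.

Put $\alpha=\|t\|$, $k=(\alpha^2r-|t|^2)^{1/2}$, and
$$w_1=\alpha^{-1}(v|t|+uk),\qquad w_2=\alpha^{-1}(u|t|-vk).$$
Then $w_i^*w_j=\delta_{ij}r$. For $\zeta\in\mathbb C$ let $w(\zeta)=(\operatorname{Re}\zeta)w_1+(\operatorname{Im}\zeta)w_2$, so that
$$w(\zeta)^*w(\zeta')=\operatorname{Re}(\bar\zeta\zeta')\,r .$$
Let $S=\{\zeta:[w(\zeta)]\in\mathcal F\}$. Rule (a) with $x=t$ and $y=uk$ gives $\alpha\in S$. We must show that $0\in S$. Suppose not, and put $\rho=\inf_{\zeta\in S}|\zeta|$.

By (a), $S$ is invariant under multiplication by $1+i\theta$ for real $\theta$. Finite products of these numbers include every complex number of modulus greater than $1$. To see this, note that $(1+i\tan(\beta/n))^n$ has argument $\beta$ for large $n$ and modulus tending to $1$, while $(1+i\theta)(1-i\theta)$ takes every value in $[1,\infty)$. Hence $S\supset\{|\zeta|>\rho\}$.

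For $\sigma>\rho$ with $\sigma\ge1$, apply (b) to the two points
$$\sqrt{(\sigma^2-1)/2}\ \pm\ i\sqrt{(\sigma^2+1)/2},$$
which have modulus $\sigma$. We obtain $\sqrt{(\sigma^2-1)/2}\in S$. If $\rho<1$, the choice $\sigma=1$ gives $0\in S$. If $\rho\ge1$, letting $\sigma\downarrow\rho$ gives $\rho^2\le(\rho^2-1)/2$. Both are contradictions. ∎

Call a projection $f$ *thick* if $fMf$ has no summand of type I$_1$ or I$_2$. A projection that dominates a thick projection with the same central support is thick.

**Lemma 2.** *Let $p,q\in\mathcal F$ with $\|pq\|<1$. Then $p\vee q\in\mathcal F$ in each of the following cases:*

1. *$M$ has no type I summand;*
2. *$p$ is abelian, $q$ is thick, and $z(p)\le z(q)$.*

*Proof.* Let $r=p\vee q-q$. The operator $1-q$ maps $pH$ isomorphically onto $rH$. Its inverse has the form $r+t$ with $t\in qMr$. Thus $p=[t]$ and $p\sim r$. We must show that $r\in\mathcal F$.

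In case 2, both $r$ and $l(t)$ are abelian. Since $q$ is thick, $z(q-l(t))=z(q)\ge z(r)$. Hence $r\precsim q-l(t)$, and Lemma 1 applies.

In case 1, write $t=v|t|$ and let $r_k=1_{(2^k,2^{k+1}]}(|t|)$ for $k\in\mathbb Z$. The projection $r-\sum r_k$ lies under $p$, so it is in $\mathcal F$. Split $r_k=r_k'+r_k''$ into equivalent halves, and put $r'=\sum r_k'$ and $r''=\sum r_k''$.

Since $|t|$ is invertible on $r_kH$, we may define $y_k=v|t|^{-1}r_k''$. The projections $l(y_k)\le vr_kv^*\le q$ are mutually orthogonal, and $l(y_k)\sim r_k''\sim r_k'$. Moreover,
$$y_k^*\,tr'=r_k''r'=0.$$
Therefore $r'\precsim q-l(tr')$. The graph of $tr'$ over $r'H$ lies in $pH$, so Lemma 1 gives $r'\in\mathcal F$. By symmetry $r''\in\mathcal F$. ∎

Until the end of Section 4, assume one of the following:

- **(H1)** $M$ has no type I summand.
- **(H2)** $M$ is of type I, has no summand of type I$_1$ or I$_2$, and $\mu$ is semifinite.

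Under (H2), the central supports of the thick projections in $\mathcal F$ increase to $1$. They are upward directed, because $f+(1-z(f))f'$ is thick if $f$ and $f'$ are. Let $1-z$ be their supremum, and let $T$ be the normal extended centre-valued trace with $T(p)=z(p)$ for abelian $p$. Take $e_i\uparrow1$ in $\mathcal F$. No $ze_i$ has a nonzero thick summand, so $T(ze_i)\le2$. Hence $T(z)\le2$, which forces $z=0$.

**Lemma 3 (simultaneous cut-down).** *Let $x_1,\dots,x_n\in\mathfrak n$, and let $U$ be a strongly open neighbourhood of a projection $s$. There are a projection $r\le s$ in $U$ and a thick $f\in\mathcal F$ such that $x_ir\in fM$ for all $i$.*

*Proof.* Replacing each $x_i$ by its summands, we may assume that $l(x_i)\in\mathcal F$.

We first describe one step. Take $f\in\mathcal F$, an element $x$ with $l(x)\in\mathcal F$, a projection $s$, and $\delta>0$. Put
$$h=|(1-f)xs|,\qquad r=s-1_{(0,\delta)}(h),\qquad p=l\big(x1_{[\delta,\infty)}(h)\big).$$
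Then $p\in\mathcal F$, $xr\in(f\vee p)M$, and $r\uparrow s$ as $\delta\downarrow0$. For $\xi\in1_{[\delta,\infty)}(h)H$ we have
$$\|x\|\,\|(1-f)x\xi\|\ge\delta\|x\|\,\|\xi\|\ge\delta\|x\xi\|.$$
Thus $1-f$ is bounded below on $pH$, and so $\|fp\|<1$. The step replaces $(s,f)$ by $(r,f\vee p)$. It preserves every relation $ys\in fM$ obtained earlier.

Under (H1), start with $f=0$ and perform the step for $x_1,\dots,x_n$ in turn. Each time, choose $\delta$ small enough to remain in $U$. Lemma 2(1) keeps $f$ in $\mathcal F$, and every projection is thick.

Under (H2), first choose a thick $f\in\mathcal F$ and orthogonal abelian projections $s_1,\dots,s_m\le s\,z(f)$ whose sum lies in $U$. Perform the step for each pair $(x_i,s_j)$ in turn, keeping $\sum s_j$ in $U$. Each projection $p$ that occurs is subequivalent to some $s_j$, so it is abelian and $z(p)\le z(f)$. By Lemma 2(2), $f$ stays in $\mathcal F$. It also stays thick. Let $r$ be the final sum $\sum s_j$. ∎

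**Lemma 4.** *For every $p\in\mathcal F$, the restriction of $\varphi$ to $(pMp)_+$ is given by a normal positive functional.*

*Proof.* By (G), we need only consider the case where $pMp$ is of type I$_2$.

Fix a normal tracial state $\tau$ on $pMp$. Lemma 3 with $x_1=s=p$ gives a projection $r\le p$ with $\tau(r)>1/2$ that lies under a thick $f\in\mathcal F$. Then $r$ is not abelian, so it dominates a nonzero central projection of $pMp$. On this summand the assertion follows from (G) applied to $fMf$.

The same argument applies to each nonzero summand of $pMp$. A maximal orthogonal family of summands on which the assertion holds therefore exhausts $pMp$. Summing the corresponding functionals proves the lemma. ∎

## 4. Extension to a weight

**Proposition 5.** *Under (H1) or (H2), $\mu$ extends to a weight.*

*Proof.* If $l(y)\in\mathcal F$, put $\|y\|_\mu=\varphi(yy^*)^{1/2}$. By Lemma 4, this is a Hilbertian seminorm on each space $fM$ with $f\in\mathcal F$. For such $y$ and projections $r$, we have $\|yr\|_\mu\le\|y\|_\mu$, and $\|y(1-r)\|_\mu\to0$ as $r\to1$ strongly.

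For a finite set $S\subset\mathfrak n$, call a projection $r$ *good for $S$* if $Sr\subset fM$ for some $f\in\mathcal F$. By Lemma 3, the sets
$$\{r\in P(M)\cap U: r\text{ is good for }S\},$$
where $S\subset\mathfrak n$ is finite and $U$ is a strong neighbourhood of $1$, generate a proper filter $\mathcal G$.

*Step 1: the limit $\nu(x)=\lim_{\mathcal G}\|xr\|_\mu$ exists and is finite for $x\in\mathfrak n$.*

Write $x=\sum_{i=1}^nx_i$ with $l(x_i)\in\mathcal F$. Let $r$ and $r'$ be good for $\{x_i\}$, and let $s$ be good for $\{x_ir,x_ir'\}$. All the elements $x_irs$ and $x_ir's$ lie in one space $fM$. Hence
$$\big|\,\|xrs\|_\mu-\|xr's\|_\mu\big|\le\sum_i\|x_i(r-r')s\|_\mu\le\sum_i\|x_i(r-r')\|_\mu .$$
Let $s\to1$ along $\mathcal G$. Since $l(xr),l(xr')\in\mathcal F$, we obtain
$$\big|\,\|xr\|_\mu-\|xr'\|_\mu\big|\le\sum_i\big(\|x_i(1-r)\|_\mu+\|x_i(1-r')\|_\mu\big).$$
The right side tends to $0$ as $r,r'\to1$. This is the Cauchy criterion.

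*Step 2: properties of $\nu$.*

Homogeneity, the triangle inequality and the parallelogram law pass to the limit. So $\nu$ comes from a positive sesquilinear form $\langle\cdot,\cdot\rangle$ on $\mathfrak n$. If $l(x)\in\mathcal F$, then $\nu(x)=\|x\|_\mu$.

Let $u\in M$ be unitary. A projection $r$ is good for $Su$ exactly when $uru^*$ is good for $S$. Thus conjugation by $u$ preserves $\mathcal G$. Since $\|xur\|_\mu=\|x\,uru^*\|_\mu$, we get $\nu(xu)=\nu(x)$. Unitaries span $M$, so
$$\langle xb,y\rangle=\langle x,yb^*\rangle\qquad(x,y\in\mathfrak n,\ b\in M). \tag{2}$$

*Step 3: the weight.*

Define $\psi(a)=\nu(a^{1/2})^2$ if $a^{1/2}\in\mathfrak n$, and $\psi(a)=\infty$ otherwise. This is positively homogeneous.

Let $c=a+b$. By (1), $c^{1/2}\in\mathfrak n$ if and only if both $a^{1/2}$ and $b^{1/2}$ are in $\mathfrak n$. In that case (1) and (2) give
$$\psi(a)+\psi(b)=\langle c^{1/2}(uu^*+vv^*),c^{1/2}\rangle=\psi(c).$$
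So $\psi$ is a weight, and it agrees with $\mu$ on $\mathcal F$.

*Step 4: projections of infinite measure have infinite weight.*

We must show that a projection $p\in\mathfrak n$ belongs to $\mathcal F$. Write $p=\sum_{i=1}^nx_i$ with $l(x_i)\in\mathcal F$. By Lemma 3, every nonzero projection has a nonzero subprojection that is good for $\{x_i\}$. Hence $p=\sum_\alpha r_\alpha$ for an orthogonal family of such projections. By Lemma 4,
$$\mu(p)=\sum_\alpha\|pr_\alpha\|_\mu^2\le n\sum_i\sum_\alpha\varphi(x_ir_\alpha x_i^*)\le n\sum_i\varphi(x_ix_i^*)<\infty .\qquad∎$$

## 5. Normal extensions: proof of Theorem C

In this section and the next, $M$ is arbitrary and $\psi$ is any weight whose restriction to $P(M)$ is a measure $\mu$.

For $p\in\mathcal F$, the weight $\psi$ is a normal functional on $pMp$ and agrees there with $\varphi$. If $l(a_\delta)\notin\mathcal F$, both $\psi(a_\delta)$ and $\varphi(a_\delta)$ are infinite. Thus, for every $a\in M_+$,
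$$\psi(a_\delta)=\varphi(a_\delta)\uparrow\varphi(a)\le\psi(a)\qquad(\delta\downarrow0). \tag{3}$$

We also have
$$\psi(xx^*)=\varphi(xx^*)<\infty\qquad(x\in\mathfrak n). \tag{4}$$
Indeed, write $x=\sum_{i=1}^nx_i$ with $l(x_i)\in\mathcal F$, and put $a=xx^*$ and $r=1_{(0,\delta)}(x^*x)$. Then $\psi(a)<\infty$, and
$$\psi(a-a_\delta)=\psi(xrx^*)\le n\sum_i\psi(x_irx_i^*)\to0\qquad(\delta\downarrow0).$$
Now (4) follows from (3).

If $\varphi(a),\varphi(b)<\infty$, then $(a_\delta+b_\delta)^{1/2}\in\mathfrak n$ by (1). Therefore
$$\varphi(a_\delta+b_\delta)=\psi(a_\delta)+\psi(b_\delta)\uparrow\varphi(a)+\varphi(b). \tag{5}$$

**Condition 1 implies condition 2.** Normal weights are σ-weakly lower semicontinuous [Ha].

**Condition 2 implies condition 3.** It suffices to show that $\varphi(d)\le\varphi(a)$ for every step element $d=\sum\lambda_jp_j\le a$. Write $d^{1/2}=a^{1/2}u$ with $\|u\|\le1$, and put
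$$d^{(\delta)}=a_\delta^{1/2}uu^*a_\delta^{1/2}\le a_\delta .$$
Then $d^{(\delta)}\to d$ in norm. Fix a small $\varepsilon>0$, and let $p_j^{(\delta)}$ be the spectral projection of $d^{(\delta)}$ for $(\lambda_j-\varepsilon,\lambda_j+\varepsilon)$. Then $p_j^{(\delta)}\to p_j$ in norm, and
$$\sum_j(\lambda_j-\varepsilon)\mu(p_j^{(\delta)})\le\psi(d^{(\delta)})\le\psi(a_\delta)\le\varphi(a).$$
Let $\delta\to0$, using lower semicontinuity, and then let $\varepsilon\to0$.

**Condition 3 holds if $M$ is finite.** Take $d$, $a$ and $u$ as above. Let $k_\delta$ be the kernel projection of $1_{(0,\delta)}(a)u$. It increases as $\delta\downarrow0$, and
$$p_j-p_j\wedge k_\delta\precsim1-k_\delta\precsim1_{(0,\delta)}(a).$$
Applying the centre-valued trace gives $p_j\wedge k_\delta\uparrow p_j$.

The projection $r=\sum_jp_j\wedge k_\delta$ commutes with $d$, and $d^{1/2}r=a_\delta^{1/2}ur$. Hence $dr\le a_\delta$, and so
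$$\sum_j\lambda_j\mu(p_j\wedge k_\delta)\le\psi(a_\delta)\le\varphi(a).$$
A measure preserves suprema of increasing sequences, so $\varphi(d)\le\varphi(a)$.

**Condition 3 implies condition 1.** By (BC), it suffices to prove that $\varphi$ is additive. Since $\varphi$ is order preserving, we may assume that $\varphi(a),\varphi(b)<\infty$. Then (5) gives $\varphi(a+b)\ge\varphi(a)+\varphi(b)$.

Next we show that
$$\varphi(a+b)^{1/2}\le\varphi(a)^{1/2}+\varphi(b)^{1/2}. \tag{6}$$
Let $d=\sum\lambda_jp_j\le a+b$ be a step element. The factorizations of Section 2 give $d^{1/2}=x+y$ with $xx^*\le a$ and $yy^*\le b$.

Let $s$ be a nonzero projection. For small $\delta$, the projection $r=s-1_{(0,\delta)}(|xs|)$ is nonzero. Since $\varphi(xsx^*)\le\varphi(a)<\infty$, we have
$$l(xr)=1_{[\delta^2,\infty)}(xsx^*)\in\mathcal F .$$
Repeat this with $y$ and $r$ in place of $x$ and $s$. By exhaustion, each $p_j$ is an orthogonal sum of projections $r$ with $xr,yr\in\mathfrak n$.

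Now let $r$ be any finite sum of these projections, with $j$ allowed to vary. The triangle inequality for $\psi$, formula (4) and condition 3 give
$$\psi(dr)^{1/2}\le\psi(xrx^*)^{1/2}+\psi(yry^*)^{1/2}\le\varphi(a)^{1/2}+\varphi(b)^{1/2}.$$
The supremum of $\psi(dr)$ over these $r$ is $\varphi(d)$. This proves (6).

Applying (6) twice gives
$$\varphi(a+b)^{1/2}\le\varphi(a_\delta+b_\delta)^{1/2}+\varphi(a-a_\delta)^{1/2}+\varphi(b-b_\delta)^{1/2}.$$
The last two terms tend to $0$ as $\delta\downarrow0$. By (5), $\varphi(a+b)\le\varphi(a)+\varphi(b)$. ∎

## 6. Automatic normality: proof of Theorem D

Call $a$ *dyadic* if $a=\sum_{k\ge0}2^{-k}p_k$ for orthogonal projections $p_k$.

**Lemma 6.** *If $\psi(a)<\infty$ for every dyadic $a$ with $\varphi(a)<\infty$, then $\psi$ is normal.*

*Proof.* Every positive contraction $a$ has a dyadic Borel function $a'$ with $a\le a'\le2a$. So $\varphi(a)<\infty$ implies $\psi(a)<\infty$ for all $a\in M_+$.

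Let $\varphi(a)<\infty$. Choose $0<\delta_j\le2^{-j}$ with $\varphi(a-a_{\delta_j})\le2^{-j}$. The element $b=\sum_j(a-a_{\delta_j})$ is a bounded Borel function of $a$ with $\varphi(b)<\infty$. Hence
$$\sum_j\psi(a-a_{\delta_j})\le\psi(b)<\infty .$$
Thus $\psi(a-a_{\delta_j})\to0$, and (3) gives $\psi(a)=\varphi(a)$. If $\varphi(a)=\infty$, the same equality follows from (3). So $\psi=\varphi$, and (BC) applies. ∎

**Lemma 7.** *If $e\in\mathcal F$, and $s$ is a projection with $s\perp e$ and $s\precsim e$, then $\psi$ is normal on $sMs$.*

*Proof.* Choose $u$ with $u^*u=s$ and $uu^*\le e$. Let $a=\sum2^{-k}p_k\in sMs$ be dyadic with $\varphi(a)<\infty$. We dilate $a$ to a projection of finite measure. Put
$$w_k=2^{-k/2}p_k+(1-2^{-k})^{1/2}up_k .$$
These are partial isometries with initial projections $p_k$ and mutually orthogonal ranges. Their sum $w$ is a partial isometry, and
$$\mu(ww^*)=\sum_k\psi(w_kw_k^*)\le\sum_k\big(2^{1-k}\mu(p_k)+2\mu(up_ku^*)\big)\le2\varphi(a)+2\mu(e)<\infty .$$
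Since $a^{1/2}=w-ew$, we have $a\le2ww^*+2e$. So $\psi(a)<\infty$. Apply Lemma 6 in $sMs$. ∎

**Proposition 8.** *If $M$ is of type III or is a finite factor, then $\psi$ is normal.*

*Proof.* Let $a=\sum2^{-k}p_k$ be dyadic with $\varphi(a)<\infty$. Then every $p_k$ is in $\mathcal F$. By Lemma 6, we must show that $\psi(a)<\infty$.

Suppose that we have $e\in\mathcal F$ with
$$s:=l\big((1-e)a(1-e)\big)\precsim e. \tag{7}$$
By Lemma 7, $\psi$ is normal on $sMs$. Since $(1-e)a_\delta(1-e)\le2a_\delta+2e$, this gives
$$\psi\big((1-e)a(1-e)\big)=\sup_\delta\psi\big((1-e)a_\delta(1-e)\big)\le2\varphi(a)+2\mu(e).$$
Then $\psi(a)<\infty$, because $a\le2(1-e)a(1-e)+2e$. It remains to find $e$.

In a finite factor, take $e=p_0+\dots+p_n$, with $n$ so large that the trace of $e$ is at least half that of $l(a)$. Then $s=l(a)-e\precsim e$.

In type III, first replace each $p_k$ by the support of the normal functional $\psi|_{p_kMp_k}$. The discarded projections have a sum of measure zero, so $\psi(a)$ is unchanged. Now $l(a)$ is σ-finite.

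Choose countably many centrally orthogonal $e_j\in\mathcal F$ with $\sum z(e_j)=z(l(a))$. Suitable central cut-downs of the $p_k$ will do. Each nonzero $e_j$ is the sum of infinitely many projections equivalent to it. Replacing $e_j$ by one of these, we may assume that $\mu(e_j)\le2^{-j}$.

Then $e=\sum e_j$ belongs to $\mathcal F$. Unless $a=0$, it is properly infinite, and it has the same central support as the σ-finite projection $l(a)$. Hence $l(a)\precsim e$ by [KR, Theorem 6.3.4]. Since $s\precsim l(a)$, we obtain (7). ∎

*Proof of Theorem D.* Proposition 8 gives sufficiency.

If $M$ is not of the stated form, its semifinite part is either infinite or has infinite-dimensional centre. In both cases $M$ has a normal semifinite trace $\tau$ with $\tau(1)=\infty$. Put $\psi(a)=\tau(a)$ if $\tau(l(a))<\infty$, and $\psi(a)=\infty$ otherwise. This is a weight because $l(a+b)=l(a)\vee l(b)$, and it agrees with $\tau$ on projections.

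Choose orthogonal $p_k$ with $1\le\tau(p_k)<\infty$. The element $\sum_{k\ge1}2^{-k}\tau(p_k)^{-1}p_k$ has infinite weight, while its partial sums have weight at most $1$. So $\psi$ is not normal. ∎

## 7. Proof of Theorems A and B

**Sufficiency.** Split $M$ into its abelian summand, its remaining type I summand, and its summand without type I part. On the first, $\varphi$ is a normal weight. Under the hypotheses of Theorem B, Proposition 5 applies to the other two. So $\mu$ extends to a weight.

Under the hypotheses of the second column, $M$ is the direct sum of a finite algebra and a type III algebra. Theorem C gives a normal extension on the first, and Proposition 8 gives one on the second. In particular, Theorem A holds.

**Necessity.** We give an example on each forbidden summand, and extend it by zero on the complementary summand.

*Type I$_2$: a finite measure with no extension.* This example is classical. Let $M=M_2(Z)$ with $Z$ abelian, and let $\rho$ be a normal state on $Z$. Put
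$$\mu(p)=\rho(g(p_{11})),\qquad g(t)=3t^2-2t^3 .$$
Since $g(0)=0$ and $g(t)+g(1-t)=1$, this is additive on orthogonal projections. It is strongly continuous, so it is a measure.

For $0<t<1$, the two scalar rank-one projections with upper left entry $t$ and real off-diagonal entries sum to $\operatorname{diag}(2t,2-2t)$. An additive extension would therefore force $g(t)=t$, which is false.

*Non-abelian type I: a measure with no extension.* Choose nonzero matrix units $(e_{ij})_{i,j=1}^2$ with $e_{11}$ abelian. Put $p=e_{11}$ and $q=\frac12\sum e_{ij}$. Let $\mu(r)=0$ if $r=zp+z'q$ for orthogonal central projections $z,z'$, and let $\mu(r)=\infty$ otherwise.

The null projections are abelian and are closed under subprojections. Orthogonal null projections are centrally orthogonal, so their sums are null. Hence $\mu$ is a measure. The projection $e_{11}+e_{22}$ has infinite measure but is dominated by a multiple of $p+q$. So no weight extends $\mu$.

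*Types I$_\infty$ and II$_\infty$: a semifinite measure with no normal extension.* Write $M=N\bar\otimes B(\ell^2)$, with a faithful normal semifinite trace $\tau=\tau_N\otimes\operatorname{Tr}$. Let $e_n$ be $1$ tensored with the projection onto the first $n$ coordinates. Define
$$\mathcal I=\{p:\tau(p)<\infty,\ p\wedge e_n\uparrow p\}.$$
Put $\mu=\tau$ on $\mathcal I$ and $\mu=\infty$ elsewhere.

If $q\le p\in\mathcal I$, then $\tau(q-q\wedge e_n)\le\tau(p-p\wedge e_n)\to0$, so $q\in\mathcal I$. Also, $\mathcal I$ is closed under orthogonal sums of finite total trace. So $\mu$ is a measure. It is semifinite, because the $\tau$-finite projections lying under some $e_n$ increase to $1$.

Take $f\in P(N)$ with $0<\tau_N(f)<\infty$, and a vector $\xi\in\ell^2$ with no zero coordinate. Let $\xi_n$ be its truncations, and write $p_\eta$ for the projection onto $\mathbb C\eta$. The projections $f\otimes p_{\xi_n}$ have measure $\tau_N(f)$ and converge in norm to $f\otimes p_\xi$. The limit has infinite measure, since its meet with each $e_n$ is zero. So $\mu$ is not lower semicontinuous and has no normal extension. ∎

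## 8. Subadditive weights: proof of Theorem E

Suppose that $M$ is not finite. Then it has a nonzero summand $zM\cong N\bar\otimes B(\ell^2)$. By [CJ], there is a subadditive weight $\theta_0$ on $B(\ell^2)$ that preserves directed suprema but is not σ-weakly lower semicontinuous. For a normal state $\rho$ on $N$, put
$$\theta(x)=\theta_0\big((\rho\otimes\mathrm{id})(zx)\big).$$
This subadditive weight preserves directed suprema and restricts to $\theta_0$ on $1\otimes B(\ell^2)$. So it is not σ-weakly lower semicontinuous.

Now let $M$ be finite, and let $\theta$ be a subadditive weight that preserves directed suprema. We must show that the convex set $C=\{x\in M_+:\theta(x)\le1\}$ is σ-weakly closed. By the Krein–Šmulian theorem and convexity, it suffices to show that every σ-strong limit $x$ of a bounded net in $C$ lies in $C$.

The supports of normal tracial states are central and increase to $1$. Cutting down by them, we may assume that $M$ has a faithful normal tracial state $\tau$. Then some sequence $x_n\in C$ converges to $x$ in $L^2(\tau)$.

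The element $a=\sum_{n\ge1}2^{-n}x_n$ belongs to $C$, and $l(a)$ dominates the supports of $x$ and of all $x_n$. Passing to a corner, assume that $l(a)=1$. Fix $0<\varepsilon<1$ and put
$$h=x+\varepsilon a,\qquad b_n=h^{-1/2}(x_n+\varepsilon a)h^{-1/2}.$$
These products are taken in the algebra of closed densely defined operators affiliated with $M$. This is a topological $*$-algebra for convergence in measure [Ne], so $b_n\to1$ in measure.

After passing to a subsequence, the projections $p_n=1_{[1-\varepsilon,\infty)}(b_n)$ satisfy $\tau(1-p_n)\le2^{-n}$. Then $q_n=\bigwedge_{m\ge n}p_m$ increases to $1$, and
$$(1-\varepsilon)h^{1/2}q_nh^{1/2}\le x_n+\varepsilon a .$$
Apply $\theta$ and take the supremum over $n$. This gives $(1-\varepsilon)\theta(x)\le(1-\varepsilon)\theta(h)\le1+\varepsilon$. Letting $\varepsilon\to0$ shows that $x\in C$. ∎

## Appendix. A short proof of (BC)

The result is due to Blecher and Choi [BC]. Like their proof, this one splits a series into even and odd parts. It does not pass through norm lower semicontinuity.

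Let $\psi$ be a weight that is normal on abelian von Neumann subalgebras. It preserves bounded sums of orthogonal positive elements, and it is normal on $eMe$ for $e\in\mathcal F$. By Haagerup's theorem, it suffices to prove $\psi(y)=\sum\psi(y_j)$ when $y=\sum y_j$ in $M_+$ and $\sum\psi(y_j)<\infty$.

**Reductions.** Let $e$ be the sum of a maximal orthogonal family of null projections. If $\psi(a)=0$, then $l(a+e)$ is null, so $l(a)\le e$. Hence the sum of all null terms $y_j$ is null. We may therefore assume that the index set is $\mathbb N$.

It is enough to show that $\psi(y)<\infty$. Indeed, in that case $p=1_{[\delta,\infty)}(y)$ lies in $\mathcal F$, and the tails $t_k=\sum_{j>k}y_j$ satisfy
$$t_k\le2pt_kp+2(y-y_\delta).$$
Letting $k\to\infty$ and then $\delta\to0$ gives $\psi(t_k)\to0$.

**Construction.** We choose partial sums $0=S_0\le S_1\le\cdots$ increasing to $y$, and projections $0=e_{-1}=e_0\le e_1\le\cdots$ in $\mathcal F$. With $f_n=e_n-e_{n-1}$, we require for $n\ge1$:

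- (i) $(1-e_n)S_n(1-e_n)$ has norm and weight at most $4^{-n}$;
- (ii) $e_n(y-S_{n+1})e_n$ and $f_n(y-S_{n+1})f_n$ have weight at most $4^{-n}$.

Start with $S_1=y_1$. Given $S_n$ and $e_{n-1}$, the element $h=(1-e_{n-1})S_n(1-e_{n-1})$ has finite weight. For small $\delta$, the projection $e_n=e_{n-1}+1_{[\delta,\infty)}(h)$ satisfies (i). Normality on $e_nMe_n$ then gives (ii) for every sufficiently long partial sum $S_{n+1}$. By (i), $l(y)\le\sum f_n$.

**The band part.** Put
$$b_n=S_n-S_{n-1},\qquad g_n=f_{n-1}+f_n,\qquad c_n=(1-g_n)b_n(1-g_n).$$
Each $c_n$ has finite weight. Since $1-g_n=e_{n-2}+(1-e_n)$, conditions (i) and (ii) give $\psi(c_n)\le2\cdot4^{2-n}+2\cdot4^{-n}$ for $n\ge3$.

As $g_nb_ng_n\le2b_n+2c_n$, we get $\sum\psi(g_nb_ng_n)<\infty$. The even-indexed $g_n$ are mutually orthogonal, and so are the odd-indexed ones. Thus $B=\sum g_nb_ng_n$ is bounded and $\psi(B)<\infty$.

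The sum $c=\sum c_n\le2y+2B$ is also bounded, and $y\le2B+2c$. It remains to show that $\psi(c)<\infty$.

**The remainder.** We have $l(c)\le\sum f_m$ and
$$f_mcf_m=f_mS_{m-1}f_m+f_m(y-S_{m+1})f_m .$$
Writing $f_m=(1-e_{m-1})-(1-e_m)$ in the first term, conditions (i) and (ii) give $\psi(f_mcf_m)\le11\cdot4^{-m}$.

Put $h_m=2^mf_mcf_m$. The Cauchy–Schwarz inequality gives $e_nce_n\le\sum_{m\le n}h_m$. Apply the operator monotone function $t/(1+t)$ and let $n\to\infty$:
$$\frac{c}{1+\|c\|}\le\sum_mh_m(1+h_m)^{-1}.$$
The right side is a bounded orthogonal sum of weight at most $\sum_m11\cdot2^{-m}$. Hence $\psi(c)<\infty$. ∎
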